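\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\def\coef#1{\left\langle#1\right\rangle}

\title{Coloured triangulations and a Soittola theorem\\ for algebraic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A series is $\N$-algebraic if it counts triangulations of a convex polygon
coloured according to a finite local rule. We determine to what extent
Soittola's description of $\N$-rational series by their dominant poles
extends to these series. For series that diverge at their radius of
convergence, the necessary conditions of Banderier and Drmota turn out to be
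sufficient. In particular, Chebyshev's numbers
$(30n)!\,n!/((15n)!\,(10n)!\,(6n)!)$ count coloured triangulations. For series
that converge there, we find a new obstruction of a global nature, which
shows that the same conditions are not sufficient. The main tools are a
colouring of trees and a change of variable of Lagrange type.
\end{abstract}

\section{Introduction}

\subsection{Coloured triangulations and $\N$-algebraic series}
\label{sec:def}

Consider the triangulations of a convex polygon with $n+1$ sides, one of
which is marked as the root. A \emph{colour rule} consists of a finite set of
colours for the sides and diagonals, together with three lists: the colours
allowed on the root, the colours allowed on the other sides, and the ordered
triples allowed around a triangle, read from the edge facing the root. Which
sequences $(a_n)_{n\ge1}$ count the coloured triangulations obeying such a
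rule?

Write $\N=\{0,1,2,\dots\}$. A series $f=\sum a_nx^n\in\N[[x]]$ is called
\emph{$\N$-algebraic} if $f-a_0$ is the first component of the power series
solution of a system
\begin{equation}\label{eq:system}
y_i=x\,\Phi_i(x,y_1,\dots,y_d),\qquad i=1,\dots,d,
\end{equation}
where the $\Phi_i$ are polynomials with coefficients in $\N$. It is
\emph{$\N$-rational} if the system can be chosen linear in the $y_i$. By the
normal forms of Chomsky and Greibach, the $\N$-algebraic series are, up to
the constant term, the generating functions of colour rules, and also those
of unambiguous context-free languages. We use the following standard facts
freely (cf.\ \cite[Ch.~IV]{SS} and \cite{BD}). The class of $\N$-algebraic
series is closed under sums, products and composition. It contains the
solution of $g=x\varphi(g)$ if it contains $\varphi$. Finally, for each
$p\ge1$, it contains $f$ if and only if it contains all the \emph{sections}
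$\sum_n a_{pn+r}x^n$, $0\le r<p$.

The rational case has long been understood. A singularity of a series is
\emph{dominant} if it lies on the circle of convergence. Soittola \cite{So}
proved that \emph{a rational series in $\N[[x]]$ with a unique dominant pole
is $\N$-rational}. Together with a result of Berstel \cite{Be}, this shows
that a rational series in $\N[[x]]$ is $\N$-rational if and only if, for
some $p$, each section modulo $p$ is a polynomial or has a unique dominant
pole.

The problem of finding a counterpart for algebraic series is discussed by
Bousquet-M\'elou \cite{BM} and by Banderier and Drmota \cite{BD}. The latter
authors found necessary conditions, extending the theorem of Drmota, Lalley
and Woods (see \cite[Sec.~VII.6]{FS}). Let $f\in\N[[x]]$ be algebraic, with
finite radius of convergence $\rho$. Its \emph{ramification index} is the
least $e\ge1$ such that, near $\rho$, it is a Laurent series in
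$(1-x/\rho)^{1/e}$. The main theorem of \cite{BD} says the following.
\begin{itemize}
\item[(BD)] \emph{If $f$ is $\N$-algebraic, then $e$ is a power of $2$. If
moreover $f(\rho)<\infty$, then $e\ge2$ and the coefficient of
$(1-x/\rho)^{1/e}$ is not zero.}
\end{itemize}
For instance, the series of rooted planar maps, whose singular exponent is
$3/2$, is not $\N$-algebraic. The question of a converse is left open in
\cite{BD}, and we know of no sufficient condition in terms of singularities
that goes beyond the rational case. We show that the answer depends on
whether $f(\rho)$ is finite.

\subsection{Colourings and changes of variable: outline of the paper}

Our argument has a loose parallel in the work of Bacher and Krattenthaler \cite{BK} on
triangulations and Fu{\ss}--Catalan complexes. They equip each object with a
colouring that is forced by the colours at the root. Removal of the root
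then splits the single equation for the uncoloured objects into a system
with non-negative coefficients. They solve this system by taking the unknown
series as new variables, that is, by Lagrange--Good inversion.

Our problem goes in the opposite direction, since for us the series is
given and the objects have to be found. In Section~\ref{sec:colour}, a forced
colouring of trees turns a system with coefficients of both signs into one
with non-negative coefficients. This takes care of series with a suitably
placed dominant pole. In Section~\ref{sec:lagrange}, we construct a
substitution $x=t/\varphi(t)$ whose critical value is exactly $\rho$. It
halves the ramification index and keeps the coefficients non-negative, so
that a few repetitions produce such a pole. Section~\ref{sec:nec} deals with
necessary conditions. The rest of this introduction states the results.

\subsection{Series that diverge at their radius of convergence}

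We call an algebraic series in $\N[[x]]$ \emph{dyadic} if it is a
polynomial, or if its radius of convergence is its only dominant singularity
and its ramification index is one of $1,2,4,8,\dots$.

\begin{thm}\label{thm:main}
Let $f\in\N[[x]]$ be a dyadic algebraic series with finite radius of
convergence $\rho$. If $f(\rho)=\infty$, then $f$ is $\N$-algebraic.
\end{thm}

Nothing is assumed about the other singularities of $f$, nor about the
arithmetic nature of $\rho$. The theorem leads to the following
characterisation. Its first part contains the theorem of Berstel and
Soittola, since a rational series diverges at its radius of convergence.

\begin{thm}\label{thm:char}
Let $f=\sum a_nx^n\in\N[[x]]$ be algebraic, and consider the condition
\begin{itemize}
\item[\rm(S)] for some $p\ge1$, all sections of $f$ modulo $p$ are dyadic.
\end{itemize}

{\em(i)} Suppose that every section of $f$ is a polynomial or diverges at
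its radius of convergence. Then $f$ is $\N$-algebraic if and only if
{\em(S)} holds.

{\em(ii)} In general, {\em(S)} holds if and only if $\sum n^ma_nx^n$ is
$\N$-algebraic for some $m\ge0$.
\end{thm}

In \cite{BK}, coloured triangulations give rise to product formulae. We
obtain a large family of product formulae that are counted by coloured
triangulations.

\begin{cor}\label{cor:cheb}
Let $b_1,\dots,b_k$ and $c_1,\dots,c_{k+1}$ be positive integers with
$\sum b_i=\sum c_j$, and suppose that
$$a_n=\frac{(b_1n)!\cdots(b_kn)!}{(c_1n)!\cdots(c_{k+1}n)!}$$
is an integer for all $n$. Then $\sum a_nx^n$ is $\N$-algebraic.
\end{cor}

Indeed, the series is hypergeometric, and it is algebraic by a theorem of
Rodriguez-Villegas \cite{RV}. Its differential equation has a single
singular point $\rho$ besides $0$ and $\infty$, and the solutions holomorphic
at $\rho$ have codimension at most one (see \cite[Sec.~2]{BH}). Stirling's
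formula gives $a_n\sim c\rho^{-n}n^{-1/2}$. Hence the series has the form
$(1-x/\rho)^{-1/2}A(x)+B(x)$, with $A$ and $B$ holomorphic at $\rho$ and
$A(\rho)\ne0$, and Theorem~\ref{thm:main} applies.

The corollary covers the three infinite families and the $52$ sporadic
sequences listed by Bober \cite{Bo}, among them Chebyshev's. The colour rules
produced by the proof are very large, and we do not write them down.

Another question raised in \cite{BD} is which numbers occur as radii of
convergence. Proposition~\ref{prop:phi} shows that \emph{every} algebraic
number in $(0,1)$ is the radius of an $\N$-algebraic series. By rescaling,
every positive algebraic number occurs if non-negative rational coefficients
are allowed in \eqref{eq:system}.

\subsection{Series that converge at their radius of convergence}

If $f(\rho)$ is finite, the graph of $f$ turns back at $x=\rho$ and continues
as a second real branch. Our last result says that this branch never meets
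the first one again.

\begin{thm}\label{thm:obs}
Let $f$ be $\N$-algebraic, with finite radius of convergence $\rho$,
ramification index $e$, and $f(\rho)<\infty$. Write $f(x)=F(z)$, where
$z=(1-x/\rho)^{1/e}$. If $0<z_0<1$ and $F$ continues analytically along
$[-z_0,0]$, then
$$F(-z_0)>F(z_0).$$
\end{thm}

For example, let $C_n$ be the Catalan numbers and $C(x)$ their generating
function. The sequence
$$5C_n-C_{n+1}=\frac{n+8}{n+2}\,C_n:\qquad 4,\,3,\,5,\,11,\,28,\,78,\dots$$
has the generating function $((5x-1)C(x)+1)/x$. This series has a single
dominant singularity, of square-root type, so it satisfies (S) and the
conclusions of (BD). But its two branches agree at $x=1/5$. Hence it is
\emph{not} $\N$-algebraic.

The phenomenon is general. Let $f$ be as in Theorem~\ref{thm:obs}, with a
unique dominant singularity, let $\mu\in\Z[x]$ be the minimal polynomial of
$\rho$, and let $m\ge1$. If the integer $K$ is large, then $1-K\mu^{2m}$ has
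a zero just to the left of $\rho$. The coefficients of $(1-K\mu^{2m})f$ are
asymptotic to those of $f$, so that adding a polynomial makes all of them
non-negative. By Theorem~\ref{thm:obs}, the resulting series is not
$\N$-algebraic, although its coefficients are $a_n(1+O(n^{-2m}))$. Thus, in
the convergent case, no finite number of terms of the asymptotic expansion
can guarantee $\N$-algebraicity. We do not have a necessary and sufficient
global criterion for this case.

\section{Coloured trees and series with a dominant pole}
\label{sec:colour}

It is classical that the solution of a system \eqref{eq:system} with integer
coefficients is a difference of two $\N$-algebraic series \cite[Ch.~IV]{SS}.
We need a sharper statement, in which one term is rational and the other one
is small. Its proof requires a system with a small Jacobian, whose
construction is postponed to the end of this section.

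Fix $r\in(0,1)$ and put $\|\sum c_nx^n\|=\sum|c_n|r^n$. The norm of a matrix
of series is the sum of the norms of its entries.

\begin{prop}\label{prop:dec}
Let $h\in\Z[[x]]$ be algebraic, with radius of convergence greater than $r$.
For each $\varepsilon>0$, we can write $h=R+G$, where $R\in\Z[[x]]$ is
rational without poles in $|x|\le r$, and $G$ is $\N$-algebraic with
$G(r)<\varepsilon$.
\end{prop}

\begin{proof}
Let $0<\delta<1/6$. Proposition~\ref{prop:jac} provides a system
$y=\Psi(x,y)$ with $y_1=h$ whose Jacobian has norm less than $\delta$. Let
$y^{[M]}$ be the truncation of $y$ after degree $M$, and let $K<M$. Then
$\zeta=x^{-K}(y-y^{[M]})$ satisfies $\zeta=\Theta(x,\zeta)$, where
$$\Theta(x,Z)=x^{-K}\big(\Psi(x,y^{[M]}+x^KZ)-y^{[M]}\big)$$
is a vector of polynomials with integer coefficients. Expand it in powers of
$Z$. The coefficients of the terms of degree at least $2$ have total norm
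$O(r^K)$, uniformly in $M$. We fix $K$ so that this is less than $\delta$. As
$M\to\infty$, the linear part tends in norm to the Jacobian, and the constant
part tends to $0$. We fix $M$ so that both have norm less than $\delta$.

Write each $\Theta_i$, without cancellations, as a sum of monomials
$\pm x^aZ_{j_1}\cdots Z_{j_b}$, repetitions being allowed. We call each of
these summands a \emph{type belonging to $i$}. Let $\Omega(x,T)$ be the sum of
$x^aT^b$ over all types, and let $w(x)=\Omega(x,1)$. Then $w(r)<3\delta<1$.
Since $w$ has coefficients in $\N$, it follows that every type has $a\ge1$.

Consider the plane trees in which each node carries a type. A node of type
$\pm x^aZ_{j_1}\cdots Z_{j_b}$ has weight $x^a$ and exactly $b$ children. The
generating function $T$ of these trees satisfies $T=\Omega(x,T)$. Once the
root is given a colour $i$, the whole tree is coloured by giving the colours
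$j_1,\dots,j_b$ to the children of each node as above. The \emph{sign} of a
node is the sign of its type if this type belongs to the colour of the node,
and $0$ otherwise. The sign of a tree is the product of the signs of its
nodes.

Let $T_i^+$, $T_i^-$ and $T_i^0$ count the trees with root colour $i$
according to their sign. Removal of the root yields a system of the form
\eqref{eq:system} for these series, so they are $\N$-algebraic. Forgetting
the colours and signs gives $T_i^++T_i^-+T_i^0=T$. Furthermore, the
differences $T_i^+-T_i^-$ solve $Z=\Theta(x,Z)$, and so they equal the
$\zeta_i$. Hence $\zeta_1+T=2T_1^++T_1^0$ is $\N$-algebraic.

It remains to replace $T$ by a rational series. We use the familiar
factorisation behind the {\L}ukasiewicz code. We have
$w-T=\Omega(x,1)-\Omega(x,T)=(1-T)U$ with $U\in x\N[x,T]$. Thus
$1-w=(1-T)(1-U)$, and
$$\frac w{1-w}-T=\frac{T^2}{1-T}+\frac U{(1-T)(1-U)}$$
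is $\N$-algebraic. We can therefore take
$$G=x^K\Big(\zeta_1+\frac w{1-w}\Big),\qquad
R=y_1^{[M]}-\frac{x^Kw}{1-w}.$$
Coefficientwise we have $\zeta_1\le T\le w/(1-w)$. This gives
$G(r)<12\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:pole}
Let $0<\tau<1$. Suppose that there is an $\N$-rational series $u$, with
radius of convergence greater than $\tau$ and with two consecutive non-zero
coefficients, such that $u(0)=0$ and $u(\tau)=1$. Then every algebraic series
$H\in\N[[x]]$ whose only dominant singularity is a pole at $\tau$ is
$\N$-algebraic.
\end{prop}

\begin{proof}
The only zero of $1-u$ in $|x|\le\tau$ is a simple zero at $\tau$. Let $m$ be
the order of the pole. Then $h=(1-u)^mH$ has radius of convergence greater
than $\tau$, and $h(\tau)>0$. Proposition~\ref{prop:dec}, with $r=\tau$, gives
\begin{equation}\label{eq:split}
H=\frac R{(1-u)^m}+\frac G{(1-u)^m}.
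\end{equation}
The second summand is $\N$-algebraic. Write $\coef{x^n}$ for the extraction
of the coefficient of $x^n$. Since $\tau^n\coef{x^n}(1-u)^{-1}$ is a renewal
probability, it is at most $1$, and so
$$\coef{x^n}\frac G{(1-u)^m}\le\varepsilon(n+1)^{m-1}\tau^{-n}.$$
On the other hand, there are $c>0$ and $n_0$ such that
$\coef{x^n}H\ge c(n+1)^{m-1}\tau^{-n}$ for $n\ge n_0$. Take
$\varepsilon<\min(c,h(\tau))$ so small that the displayed integers vanish for
$n<n_0$. Then the first summand in \eqref{eq:split} is a rational series in
$\N[[x]]$. As $R(\tau)>0$, its unique dominant pole is $\tau$. By Soittola's
theorem, it is $\N$-rational.
\end{proof}

We now supply the system used above. The rounding of coefficients in its
proof, which we use again in Section~\ref{sec:lagrange}, is a standard device
for convergent series with integer coefficients (cf.\ \cite{Ha}).

\begin{prop}\label{prop:jac}
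Let $h$ be as in Proposition~\ref{prop:dec}, and let $\delta>0$. There are
series $y_1=h,y_2,\dots,y_d$ in $\Z[[x]]$ of finite norm, and
$\Psi\in\Z[x,Y_1,\dots,Y_d]^d$, such that
$$y=\Psi(x,y)\qquad\text{and}\qquad
\Big\|\frac{\partial\Psi}{\partial Y}(x,y)\Big\|<\delta.$$
\end{prop}

\begin{proof}
We need three facts from commutative algebra \cite[\S\S6.5, 6.8, 7.8]{EGA}.
The normalisation of a finitely generated domain is finitely generated. The
maps from $\Z[x]$ to $\Z[[x]]$ and to $\C[[x-x_0]]$ are regular, that is,
flat with geometrically regular fibres. If $\Z[x]\to\mathcal O$ is one of
these maps and $B$ is a normal, finitely generated $\Z[x]$-algebra, then
$B\otimes_{\Z[x]}\mathcal O$ is normal, hence a finite product of domains.

Let $B=\Z[x,y_1,\dots,y_d]$, with $y_1=h$, be the integral closure of
$\Z[x,h]$ in $\Q(x,h)$. It is contained in $\Z[[x]]$, because that ring is
integrally closed. On the open disc of convergence $\mathcal D$ of $h$, the
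$y_i$ are meromorphic and locally bounded, and therefore holomorphic. Let
$E=(E_1,\dots,E_l)$ be polynomials in $\Z[x,Y]$ that generate the ideal of
relations among the $y_i$, and put $J=(\partial E/\partial Y)(x,y)$.

We claim that $J$ has a left inverse over $\mathcal O$, where $\mathcal O$
is $\Z[[x]]$ or $\C[[x-x_0]]$ with $x_0\in\mathcal D$. Let $\mathfrak p$ be
the kernel of the multiplication map
$B\otimes_{\Z[x]}\mathcal O\to\mathcal O$. This prime ideal meets
$\mathcal O$ in $0$. It therefore comes from a prime of
$B\otimes_{\Z[x]}\operatorname{Frac}\mathcal O$, which is a
finite-dimensional algebra over a field. So $\mathfrak p$ is a minimal prime
of a finite product of domains, whence $\mathfrak p=\mathfrak p^2$. But
$\mathfrak p/\mathfrak p^2$ is the quotient of $\mathcal O^d$ by the rows of
$J$. This proves the claim.

Thus $W_0J=I$ for some matrix $W_0$ over $\Z[[x]]$. Moreover, the maximal
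minors of $J$ have no common zero in $\mathcal D$, so they generate the unit
ideal in the ring of holomorphic functions on $\mathcal D$. Hence $W_1J=I$
for a matrix $W_1$ holomorphic on $\mathcal D$. By taking real parts of the
coefficients, we may assume that these are real.

Let $V$ be the part of $W_0$ of degree less than $L$, and put
$W_*=V+(I-VJ)W_1$. Then $W_*J=I$, the norm of $W_*$ is finite, and its
coefficients of degree less than $L$ are integers. Round the other
coefficients to integers, and discard those of very high degree. This gives a
matrix $W$ over $\Z[x]$ with $\|W-W_*\|=O(r^L)$. For large $L$ we have
$\|I-WJ\|<\delta$, and $\Psi=Y-WE$ has the required properties.
\end{proof}

\section{A change of variable of Lagrange type}
\label{sec:lagrange}

This section contains the proof of Theorem~\ref{thm:main}. It depends on the
existence of a series $\varphi$ for which $t/\varphi(t)$ has a prescribed
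critical value. This is an arithmetic matter, which we treat afterwards in
Proposition~\ref{prop:phi}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $\rho$ is algebraic, and $\rho\le1$ because the coefficients are
integers. If $\rho=1$, then $f$ is rational by a theorem of Fatou \cite{Fa},
and Soittola's theorem applies. So let $\rho<1$, and let $e\ge2$ be a power
of $2$ such that $f$ is a Laurent series in $(1-x/\rho)^{1/e}$ near $\rho$.

For a large integer $D$, take $\varphi$ and $\tau$ from
Proposition~\ref{prop:phi}, and put
$$H(t)=f\big(t/\varphi(t)\big).$$
This is an algebraic series with integer coefficients. We have $f=H(g)$,
where $g=x\varphi(g)$. Hence $f$ is $\N$-algebraic if $H$ is. We shall prove
that, for $D$ large enough,
\begin{enumerate}
\item[(a)] $\tau$ is the only dominant singularity of $H$, we have
$H(\tau)=\infty$, and $H$ is a Laurent series in $(1-t/\tau)^{2/e}$ near
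$\tau$;
\item[(b)] the coefficients of $H$ are non-negative.
\end{enumerate}
The theorem follows by induction on $e$. If $e>2$, the induction hypothesis
applies to $H$. If $e=2$, then $H$ has a pole at $\tau$, and we apply
Proposition~\ref{prop:pole} with $u=1-\varphi+t\varphi'$. This series
satisfies $u(\tau)=1$, its coefficients are non-negative and almost all
positive, and it is $\N$-rational by Soittola's theorem.

To prove (a) and (b), put $t=\tau s$ and write
$$\varphi(\tau s)=\phi(s)=1+\sum_{j\ge D}p_js^j,\qquad P=\sum_{j\ge D}p_j.$$
The equations \eqref{eq:crit} become $\tau=\rho(1+P)$ and $\sum(j-1)p_j=1$.
In particular, $P\le1/(D-1)$. For $x=t/\varphi(t)$, a direct computation
gives
\begin{equation}\label{eq:fact}
1-\frac x\rho=\frac{(1-s)(1-\nu(s))}{\phi(s)},\qquad
\nu(s)=\sum_{l\ge1}\nu_ls^l,\quad \nu_l=\sum_{j>l}p_j.
\end{equation}
The $\nu_l$ are non-increasing and have sum $1$. Consequently,
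\begin{equation}\label{eq:nu}
\nu_l\le\min(1/l,P).
\end{equation}

\smallskip
\emph{Proof of\/ {\rm(a)}.} For some $\rho_1>\rho$, the function $f$ is
holomorphic on the slit disc
$\Delta=\{|x|<\rho_1\}\setminus[\rho,\rho_1)$. Let $|s|\le1$ and $s\ne1$. We
claim that $x\in\Delta$. First, $|x|\le\rho(1+P)/(1-P)<\rho_1$ for large $D$.
If $s$ is real, then $x<\rho$ by \eqref{eq:fact}. If $s$ is not real, then
neither is $\tau/x=1/s+\sum p_js^{j-1}$, because
$$\Big|\operatorname{Im}\sum p_js^{j-1}\Big|
<\sum(j-1)p_j\,|\operatorname{Im}s|=|\operatorname{Im}s|
\le|\operatorname{Im}(1/s)|.$$
This proves the claim. So $H$ is holomorphic at every point of $|t|\le\tau$
other than $\tau$. The right-hand side of \eqref{eq:fact} is holomorphic at
$s=1$, with a zero of order exactly $2$. This gives the rest of (a).

\smallskip
\emph{Proof of\/ {\rm(b)}.} All constants below depend on $f$ only, and not
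on $D$ or $\varphi$. The expansion of $f$ at $\rho$ allows us to write
$$f(x)=c\,(1-x/\rho)^{-\alpha}
+\sum_{-1<\beta<\alpha}c_\beta(1-x/\rho)^{-\beta}+f_0(x).$$
Here $c$ and $\alpha$ are positive, the sum is finite, and $f_0'$ is bounded
on $\Delta$, provided that $\rho_1$ was chosen close enough to $\rho$. Put
$$k_n=\coef{s^n}(1-s)^{-\alpha},\qquad
w_n=\coef{s^n}(1-\nu(s))^{-\alpha},\qquad
K_n=\sum_{i=0}^nk_iw_{n-i}.$$
We have $k_n\asymp(n+1)^{\alpha-1}$, $w_0=1$ and $w_n\ge0$. By
\eqref{eq:fact},
$$(1-x/\rho)^{-\beta}=\phi^\beta(1-s)^{-\beta}\cdot(1-\nu)^{-\beta}.$$
We estimate the two factors for each exponent $\beta\le\alpha$ that occurs.

Write $\phi^\beta=1+\sum_{j\ge D}b_js^j$. The binomial series shows that
$\sum j|b_j|=O(1)$, since $P\le1/2$ and $\sum jp_j\le2$. Treating $j\le n/2$
and $j>n/2$ separately, we get for $n\ge1$
$$\coef{s^n}(\phi^\beta-1)(1-s)^{-\beta}
=O\big(D^{-1}n^{\beta-1}+n^{-1}+n^{\beta-2}\big).$$
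Next, the coefficients of $(1-s)^{-\beta}$ are $O(k_n)$, and they are
$o(k_n)$ if $\beta<\alpha$. As $\nu$ has non-negative coefficients, those of
$(1-\nu)^{-\beta}$ are $O(w_n)$. Finally, the derivative of
$f_0(\tau s/\phi(s))$ is $O(1)$ in $|s|<1$, so the coefficient of $s^n$ in
this function is $O(1/n)$, which is $o(k_n)$. Altogether, there are a
constant $C$ and a sequence $\varepsilon_i\to0$, both independent of $D$,
such that
\begin{equation}\label{eq:err}
\big|\tau^n\coef{t^n}H-cK_n\big|
\le\sum_{i=0}^n(\varepsilon_i+C/D)\,k_iw_{n-i}.
\end{equation}

Fix $i_0$ such that $\varepsilon_i\le c/4$ for $i\ge i_0$, and let
$i<i_0\le n$. Since $k_{l+1}\le\max(\alpha,1)k_l$ for all $l$, we have
$$w_{n-i}\le\max(\alpha,1)\sum_{l=1}^{n-i}\nu_lw_{n-i-l}.$$
By \eqref{eq:nu}, $\nu_l=O(P^{\min(\alpha,1)}k_{i+l})$. Therefore
$w_{n-i}=O(P^{\min(\alpha,1)}K_n)$. For large $D$, the right-hand side of
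\eqref{eq:err} is thus less than $cK_n$ for all $n\ge i_0$, and the
corresponding coefficients of $H$ are positive. For $n<i_0\le D$, the
coefficients of $H$ are those of $f$, because $\varphi\equiv1\pmod{t^D}$.
This proves (b).
\end{proof}

\begin{prop}\label{prop:phi}
Let $\rho\in(0,1)$ be algebraic and $D\ge3$. There are a number
$\tau\in(\rho,1)$ and a rational series $\varphi\in1+t^D\N[[t]]$ with the
following properties. All but finitely many coefficients of $\varphi$ are
positive, $\varphi$ has a unique dominant pole, which is greater than $\tau$,
and
\begin{equation}\label{eq:crit}
\varphi(\tau)=\tau/\rho,\qquad \varphi'(\tau)=1/\rho.
\end{equation}
\end{prop}

By Soittola's theorem, $\varphi$ is $\N$-rational. By \eqref{eq:crit} and
\cite[Prop.~IV.5]{FS}, the solution of $g=x\varphi(g)$ has radius of
convergence $\rho$, as announced in the introduction.

\begin{proof}
We first solve \eqref{eq:crit} with integer coefficients, then with
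non-negative real coefficients, and finally combine the two solutions.

\smallskip
\emph{Step 1.} Let $\theta>0$ be an algebraic integer that generates
$\Q(\rho)$ and is greater than the modulus of each of its other conjugates.
(Every real number field is generated by a Pisot number.) Choose
$Q\in\Q[X]$ with $Q(\theta)=1/\rho$. By adding a multiple of the minimal
polynomial of $\theta$, we arrange that $Q'(\theta)=0$. Let $q\ge1$ be a
common denominator of the coefficients of $Q$.

For large $N$, let $c\ge1$ be the greatest integer with
$q(c+\theta+\rho)\rho^N<1$, and define $\tau>\rho$ by
$$q(c+\theta+\tau)\tau^N=1.$$
Then $(\tau/\rho)^N\le1/(1-q\rho^N)$, so that $P=\tau/\rho-1$ tends to $0$ as
$N\to\infty$. We fix $N$ such that $\tau<1$ and
\begin{equation}\label{eq:small}
DP+\sum_{j\ge D}\min(P,\tau^j)<\tfrac12.
\end{equation}
Put
$$\mu(t)=\prod_{\theta'}\big(1-q(c+\theta'+t)t^N\big)\in1+qt\,\Z[t],$$
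where $\theta'$ runs through all conjugates of $\theta$. By the triangle
inequality, the only zero of $\mu$ in $|t|\le\tau$ is a simple zero at
$\tau$. The element
$$t\,Q\Big(\frac1{qt^N}-c-t\Big)$$
of $\Z[t,1/(qt)]$ satisfies \eqref{eq:crit}. Since $qt$ is invertible modulo
$\mu^2$ in $\Z[t]$, some polynomial $\varphi_0\in\Z[t]$ satisfies
\eqref{eq:crit} as well. By adding a multiple of $\mu^2$, we can prescribe any
finite number of initial coefficients of $\varphi_0$.

\smallskip
\emph{Step 2.} Choose $\tau_1\in(\tau,1)$ such that $\mu$ has no further zero
in $|t|\le\tau_1$. For suitable positive integers $c'$ and $N'$, chosen as in
Step~1, the unique dominant pole $\tau_2$ of
$\kappa(t)=1/(1-c't^{N'}-t^{N'+1})$ lies in $(\tau,\tau_1)$. The coefficients
of $\mu^2\kappa$ are asymptotic to a positive multiple of $\tau_2^{-n}$. Let
$\Lambda$ be the sum of the moduli of the coefficients of $\mu^2$. We choose
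$b\in\N[t]$ such that all coefficients of $\omega=b+\mu^2\kappa$ exceed
$\Lambda$.

Let $M$ be large. We expand the positive number $P-\tau^Mb(\tau)-\tau^M$
greedily in the powers $\tau^D,\tau^{D+1},\dots,\tau^{M-1}$, so that the
remainder after the digit of $\tau^j$ lies in $[0,\tau^j)$. The digits form a
polynomial $a\in t^D\N[t]$ of degree less than $M$. Summation by parts and
\eqref{eq:small} show that $\tau a'(\tau)<1/2$. For $A_0=a+t^Mb$ and large
$M$, we therefore have
$$0<\eta:=P-A_0(\tau)<2\tau^{M-1},\qquad
\sigma:=1+P-\tau A_0'(\tau)>\tfrac14.$$
Fix $M$ so large that also $\sigma/\eta\ge M$. A combination $A_1$ of two
consecutive powers of $t$, of degree at least $M$ and with non-negative real
coefficients, can then be chosen with $A_1(\tau)=\eta$ and
$\tau A_1'(\tau)=\sigma$. The polynomial $A=1+A_0+A_1$ satisfies
\eqref{eq:crit}.

\smallskip
\emph{Step 3.} Take $\varphi_0\equiv1+a\pmod{t^M}$ in Step~1. Then
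$\psi_*=(A-\varphi_0)/\mu^2$ is divisible by $t^M$. It is holomorphic on
$|t|\le\tau_1$, because the numerator has a double zero at $\tau$. Let
$\psi\in\Z[t]$ arise from $\psi_*$ by rounding the coefficients of degree
less than $L$ to the nearest integers and discarding the others. Put
$$\varphi=\varphi_0+\mu^2(\psi+t^M\kappa)
=1+a+A_1+t^M\omega+\mu^2(\psi-\psi_*).$$
The first expression shows that $\varphi$ is a rational series with integer
coefficients, that it satisfies \eqref{eq:crit}, and that $\tau_2$ is its
unique dominant pole. In the second expression, the coefficient of $t^n$ in
$\mu^2(\psi-\psi_*)$ vanishes for $n<M$, has modulus at most $\Lambda$ for
$n<L$, and is $O(\tau_1^{-n})$ uniformly in $L$. If $L$ is large, its modulus
is thus smaller than the coefficient of $t^n$ in $t^M\omega$ for every
$n\ge M$. So all coefficients of $\varphi$ of degree at least $M$ are
positive, and the others are those of $1+a$.
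\end{proof}

\section{Proofs of Theorems~\ref{thm:char} and \ref{thm:obs}}
\label{sec:nec}

We begin with some observations needed for both proofs. Let $f=y_1$ come from
a system \eqref{eq:system} and have finite radius of convergence $\rho$. We
draw an arrow $i\to j$ if $y_j$ occurs in $\Phi_i$. After deleting
superfluous unknowns, we may assume that no $y_i$ is zero and that every
index can be reached from $1$. If $j$ can be reached from $i$, then
\begin{equation}\label{eq:dom}
x^ay_j\le y_i\quad\text{coefficientwise, for some }a\ge0.
\end{equation}
In particular, all $y_i$ converge for $|x|<\rho$. Let
$A(x)=x\,(\partial\Phi/\partial y)(x,y(x))$. For $0<x<\rho$, differentiation
of \eqref{eq:system} gives $y'\ge Ay'$ with $y'>0$, so the spectral radius of
$A(x)$ is at most $1$. It is in fact less than $1$, since
$A(x)\le(x/x_1)A(x_1)$ for $x<x_1<\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
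We first show that every $\N$-algebraic series satisfies (S). This is in
essence contained in \cite{BD}, and we include the argument for completeness.

Let $|\xi|=\rho$, where $\xi/\rho$ is not a root of unity. We claim that all
$y_i$ are holomorphic at $\xi$. Consider a strongly connected component of
the graph of arrows, and assume the claim for all other unknowns on which it
depends. If the component contains no cycle, there is nothing to prove.
Otherwise, the corresponding diagonal block $A_*$ of $A$ is irreducible. Its
entries converge at $\rho$, because their products along cycles are at most
$1$ for $x<\rho$.

Suppose that $I-A_*(\xi)$ is singular. By Wielandt's theorem
\cite[Thm.~8.4.5]{HJ}, the matrices $A_*(\xi)$ and $A_*(\rho)$ are then
conjugate by a diagonal matrix. So the product of the entries along a cycle
takes the same value at $\xi$ and at $\rho$. This product is a non-zero
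series in $x\N[[x]]$, which contradicts the choice of $\xi$. Hence
$I-A_*(\xi)$ is invertible.

If the equations of the component are linear in its own unknowns, the claim
now follows from Cramer's rule. If not, one of these unknowns occurs in
$A_*$. It then converges at $\rho$, and by \eqref{eq:dom} so do all the
others. The claim follows from the implicit function theorem.

Next, let $\Sigma$ be the finite set of points of $\C\setminus\{0\}$ at which
some branch of $f$ is singular. Choose $p$ such that $\xi_1^p=\xi_2^p$
whenever $\xi_1,\xi_2\in\Sigma$ and $\xi_1/\xi_2$ is a root of unity. The
dominant singularities of a section modulo $p$ are $p$-th powers of points of
$\Sigma$. The section is $\N$-algebraic, so their ratios are roots of unity
by the claim. Hence they coincide. By (BD), the section is dyadic.

Part (i) now follows by applying Theorem~\ref{thm:main} to the sections. For
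part (ii), note that the sections of $\sum n^ma_nx^n$ arise from those of $f$
by applying the operators $(px\frac d{dx}+r)^m$. For algebraic series, these
operators change neither the dominant singularities nor the ramification
index. So (S) holds for $f$ if and only if it holds for $\sum n^ma_nx^n$,
and one implication follows. For the other, assume (S). The expansion of a
non-polynomial section at its radius contains a negative or a non-integral
exponent. For large $m$, its image under the operator therefore diverges
there, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
We may assume that $f(0)=0$. Let $(x,v)$ be a real solution of
\eqref{eq:system} with $x>0$ and $v\ge0$. Iterating the system from $0$
shows that $v\ge y(x)>0$, and so $x\le\rho$. If $v_j>y_j(x)$ and $i\to j$,
then $v_i>y_i(x)$. Consequently,
\begin{equation}\label{eq:strict}
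v_1>f(x)\quad\text{unless}\quad v=y(x).
\end{equation}

By \eqref{eq:dom}, each $y_i$ is finite at $\rho$, and $y_i'=O(f')$ as
$x\to\rho^-$. By (BD), each $y_i$ is therefore holomorphic at $\rho$ or has a
ramification index dividing $e$. Thus all $y_i$ are holomorphic functions of
$z$ at $z=0$.

Let $\mathcal C$ and $\mathcal C_0$ be the sets of real points of the smooth
projective curves with function fields $\R(x,y_1,\dots,y_d)$ and $\R(x,f)$.
Each is a disjoint union of circles, and there is a continuous projection
$\mathcal C\to\mathcal C_0$. The series solution for $0\le x\le\rho$ traces
an arc in $\mathcal C$, which we call the principal arc. Starting from its
end at $x=\rho$, we continue along the same circle until, for the first time,
$x$ vanishes or some $y_i$ has a pole. This happens at the latest when we
reach the other end of the principal arc. Call the resulting path $\gamma$.

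The inequality $v\ge y(x)>0$ prevents any coordinate from reaching $0$ before
the end of $\gamma$. So the interior points of $\gamma$ give positive
solutions $(x,v)$, with $x\le\rho$. If $\gamma$ ends with $x>0$, then some
$v_j$ tends to infinity while all coordinates stay away from $0$, and
following the arrows shows that $v_1\to\infty$. Hence $\gamma$ ends at a
point with $x=0$ or $v_1=\infty$.

At an interior point of $\gamma$ with $x<\rho$, we cannot have $v=y(x)$.
Indeed, $I-A(x)$ is invertible, so all solutions near $(x,y(x))$ come from
the principal arc. A piece of $\gamma$ would then lie on this arc, which is
not the case. By \eqref{eq:strict}, we get $v_1>f(x)$ at all such points.

For $|z|\le z_0$, the pair $\big(\rho(1-z^e),F(z)\big)$ defines a point
$\pi(z)$ of $\mathcal C_0$ that depends continuously on $z$. The map $\pi$ is
injective. For $\pi(z)=\pi(z')$ with $z\ne z'$ forces $z'=-z$, and then $F$
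would be even, whereas $F'(0)\ne0$ by (BD). The projection of $\gamma$ starts
at $\pi(0)$ and ends outside the arc $\pi([-z_0,z_0])$. It avoids $\pi(z)$
for $0<z\le z_0$, because there $x<\rho$ and $v_1=f(x)$. So it must pass
through $\pi(-z_0)$. Since $e$ is even, the inequality $v_1>f(x)$ at that
point reads $F(-z_0)>F(z_0)$.
\end{proof}

\end{document}
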